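\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\hat{\mathbb{C}}}
\newcommand{\disk}{\Delta}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Holomorphic sections over Teichm\"uller spaces]{Holomorphic sections over infinite-dimensional Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The section problem asks whether a point can be chosen on a Riemann surface so that it depends holomorphically on the complex structure. Hubbard, Earle and Kra solved it for surfaces of finite conformal type.

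We solve it for all hyperbolic surfaces by proving a stronger statement: outside five finite types, every holomorphic choice of a point over the ball of Beltrami differentials is constant. It follows that: (1) The Teichm\"uller curve of a surface of infinite conformal type has no holomorphic section, even over the smooth compactly supported deformations. (2) The only sections of an infinite-dimensional Bers fiber space are those given by elliptic fixed points. (3) The universal holomorphic motion of a closed subset of the sphere is maximal exactly when the set has at least five points.
\end{abstract}

\keywords{Teichm\"uller curve, Bers fiber space, holomorphic sections, holomorphic motions}
\subjclass[2020]{Primary 30F60; Secondary 30C62, 32G15}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the results}

The subject of this paper is the existence of holomorphic sections in the natural families of Riemann surfaces. A hyperbolic surface $Y$ has two such families. The \emph{Teichm\"uller curve} $V(Y)$ lies over the Teichm\"uller space $T(Y)$. Its pullback to the unit ball $M(Y)$ of Beltrami differentials is the \emph{tautological family}. This is the product $M(Y)\times Y$, where the fiber over $\mu$ carries the complex structure defined by $\mu$. Each point of $Y$ gives a constant section of the tautological family, and these sections are holomorphic.

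Call $Y$ \emph{exceptional} if it is a closed surface of genus $g$ with $n$ punctures, where $(g,n)$ is one of
\[ (0,3),\quad (0,4),\quad (1,1),\quad (1,2),\quad (2,0). \]
We prove the following.
\begin{enumerate}
\item If $Y$ is not exceptional, then the constant sections are the only holomorphic sections of the tautological family (Corollary \ref{co:constant}). There is a corresponding statement for Fuchsian groups with torsion (Theorem \ref{th:main}).
\item The Teichm\"uller curve of a hyperbolic surface has a holomorphic section if and only if the surface is exceptional (Theorem \ref{th:curve}). In particular it has none when $T(Y)$ is infinite-dimensional.
\item For every Fuchsian group with infinite-dimensional Teichm\"uller space, the holomorphic sections of the Bers fiber space correspond bijectively to the elliptic fixed points (Theorem \ref{th:bers}).
\item The universal holomorphic motion of a closed set $E\subset\Chat$ is maximal, that is, cannot be extended to any further point, if and only if $E$ has at least five points (Theorem \ref{th:maximal}).
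\end{enumerate}
No assumption is made on the genus, the ideal boundary or the geometry of $Y$.

For the five-punctured sphere, (1) resembles Picard's theorem. Let $W^\mu$ be the normalized quasiconformal map of the sphere with dilatation $\mu$. A holomorphic function of $\mu$ which omits five of the functions $\mu\mapsto W^\mu(z)$ is itself one of these functions. Four would not suffice.

\subsection{Background}

Hubbard \cite{Hubbard} proved that the Teichm\"uller curve of a closed surface has no holomorphic section in genus at least three, and only the six Weierstrass sections in genus two. Earle and Kra \cite{EK74,EK76} treated surfaces with finitely many punctures or marked points. In these works the Schwarz lemma turns a section into a projection of norm one between finite-dimensional spaces of quadratic differentials. The projection is then analyzed through the smoothness properties of the $L^1$ norm.

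These theorems mark the limits of the $\lambda$-lemma. S{\l}odkowski \cite{Slodkowski} showed that a holomorphic motion over the disk extends to the whole sphere. Over larger parameter spaces there are maximal motions. Examples, among them universal motions of finite sets, are found in Earle \cite{Earle97}, in Earle and Mitra \cite{EMitra}, and most recently in Dong, Farhath and Mitra \cite{DFM}. Hu and Shen \cite{HS} took up the section problem for some infinite-dimensional spaces. We have not been able to consult that paper, and claim no priority for such cases of (2) and (3) as it contains. We know of no solution for arbitrary Fuchsian groups or closed sets, and of no earlier form of (1) for any surface.

Our first step is Hubbard's use of the Schwarz lemma, carried out with the equivariant $\lambda$-lemma of Earle, Kra and Krushkal \cite{EKK}. In infinite dimensions the derivative of a section is a functional on $L^\infty$, and need not a priori be represented by a differential. We show that it is, and then identify it by proving that the Teichm\"uller differentials $\bar\varphi/|\varphi|$ span a weak-star dense subspace of $L^\infty$. The Fourier argument for this is a linearization of Rudin's proof of his equimeasurability theorem \cite{Rudin}. That theorem was brought into Teichm\"uller theory by Markovic \cite{Markovic} and by Earle and Markovic \cite{EMarkovic} to classify isometries, and was applied to isometric submersions by Gekhtman and Greenfield \cite{GG}.

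\subsection{Outline}

Section \ref{se:prelim} fixes the definitions and records the known results that are used. Section \ref{se:quad} contains two lemmas on quadratic differentials. The rigidity theorem is proved in Section \ref{se:rigidity}, and its consequences are drawn in Section \ref{se:applications}. Some remarks and a list of notation close the paper.

\section{Preliminaries}\label{se:prelim}

Let $\disk$ be the unit disk, with the hyperbolic metric $d$ of curvature $-1$. By the Gauss--Bonnet theorem, a hyperbolic surface is exceptional precisely when its area is at most $4\pi$. A Fuchsian group $\Gamma$ acting on $\disk$ may be infinitely generated or elementary, and may have torsion. Let $Y_\Gamma^*$ be $\disk/\Gamma$ with the branch points removed. We call $\Gamma$ exceptional if $Y_\Gamma^*$ is.

\subsection{Teichm\"uller spaces and their fiber spaces}

References for this subsection are \cite{AB}, \cite{Bers} and \cite{Kra}.

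Let $L^\infty(\Gamma)$ be the space of bounded $\Gamma$-invariant Beltrami differentials on $\disk$, and $M(\Gamma)$ its open unit ball. Let $L^1(\Gamma)$ be the space of measurable $\Gamma$-invariant quadratic differentials $\chi$ with
\[ \|\chi\|_\Gamma=\int_{\disk/\Gamma}|\chi|<\infty, \qquad\text{and set}\qquad \langle\mu,\chi\rangle_\Gamma=\int_{\disk/\Gamma}\mu\chi . \]
The holomorphic elements of $L^1(\Gamma)$ form the space $Q(\Gamma)$. It is the same as the space $Q(Y_\Gamma^*)$ of integrable holomorphic quadratic differentials on $Y_\Gamma^*$. The Poincar\'e series $\Theta_\Gamma r=\sum_\gamma (r\circ\gamma)(\gamma')^2$ maps $L^1(\disk)$ to $L^1(\Gamma)$, and
\begin{equation}\label{eq:theta}
\langle\mu,\Theta_\Gamma r\rangle_\Gamma=\int_\disk\mu r,\qquad \mu\in L^\infty(\Gamma).
\end{equation}
It maps the integrable holomorphic functions, among which the polynomials are dense, onto $Q(\Gamma)$.

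Extend $\mu\in M(\Gamma)$ by zero outside $\disk$, and let $w^\mu$ be the quasiconformal map of $\Chat$ with dilatation $\mu$ and with $w^\mu(z)=z+O(1/z)$ at infinity. Then $|w^\mu|<2$ on $\disk$. The value $w^\mu(z)$ is continuous in $(\mu,z)$ and holomorphic in $\mu$. If $\mu(t)$ is holomorphic and $\mu(0)=0$, then
\begin{equation}\label{eq:variation}
\frac{d}{dt}\Big|_{t=0}w^{\mu(t)}(z)=\int_\disk\mu'(0)\,r_z,\qquad r_z(\zeta)=-\frac{1}{\pi(\zeta-z)} .
\end{equation}
For $\gamma\in\Gamma$ the map $\gamma^\mu=w^\mu\circ\gamma\circ(w^\mu)^{-1}$ is a M\"obius transformation depending holomorphically on $\mu$.

Write $\mu\sim\nu$ if $w^\mu=w^\nu$ outside $\disk$. The Teichm\"uller space is $T(\Gamma)=M(\Gamma)/\!\sim$. The projection $\Phi:M(\Gamma)\to T(\Gamma)$ is holomorphic and has local holomorphic sections. The \emph{Bers fiber space} is
\[ F(\Gamma)=\{(\Phi(\mu),\zeta) : \mu\in M(\Gamma),\ \zeta\in w^\mu(\disk)\}. \]

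If $\Gamma$ is torsion free and $Y=\disk/\Gamma$, we also write $M(Y)$ and $T(Y)$. The Teichm\"uller curve $V(Y)$ is the quotient of $F(\Gamma)$ by the maps $\gamma^\mu$. The tautological family is $M(Y)\times Y$ with the local coordinates $(\mu,w^\mu(z))$, where $z\in\disk$ is a lift of the point of $Y$.

\subsection{Holomorphic motions}

A \emph{holomorphic motion} of $A\subset\Chat$ over a connected pointed complex manifold is a family of injections $h_t:A\to\Chat$ such that $h_t(z)$ is holomorphic in $t$ for each $z$, and $h_t$ is the identity at the base point. The extension statement below is \cite[Theorem 1]{EKK}. The last sentence is due to Bers and Royden \cite{BR}.

\begin{theorem}[Equivariant $\lambda$-lemma]\label{th:lambda}
Let $G$ be a group of M\"obius transformations, and let $A$ be a closed $G$-invariant set with at least three points. Let $h_t$ be a holomorphic motion of $A$ over $(\disk,0)$. Suppose that for all $\gamma\in G$ and $t\in\disk$ there is a M\"obius transformation $\gamma_t$ with $h_t\circ\gamma=\gamma_t\circ h_t$ on $A$. Then $h_t$ extends to a holomorphic motion $H_t$ of $\Chat$ with $H_t\circ\gamma=\gamma_t\circ H_t$. Each $H_t$ is quasiconformal, and its dilatation is a holomorphic function of $t$ with values in $L^\infty(\C)$.
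\end{theorem}

\subsection{Sections and leaves}

We work in two settings at once. In each there is a linear space $\LL$ with the supremum norm, its open unit ball $\MM$, and a notion of a \emph{family} $\mu(t)\in\MM$, where $t$ ranges over an open subset of some $\C^n$.

\smallskip
\noindent\textbf{Measurable setting:} Here $\LL=L^\infty(\Gamma)$ and $\MM=M(\Gamma)$. A family is any holomorphic map into $M(\Gamma)$.

\smallskip
\noindent\textbf{Smooth setting:} Here $\Gamma$ is torsion free, and $\LL$ consists of the smooth differentials with compact support in $\disk/\Gamma$. We write $\MM=M_c(\Gamma)$. A family is required to be smooth in $(t,z)$, holomorphic in $t$, and supported in a fixed compact subset of $\disk/\Gamma$.

\begin{definition}
A \emph{section over $\MM$} is a function $s:\MM\to\C$ such that $s(\mu)\in w^\mu(\disk)$ for all $\mu$, and $s(\mu(t))$ is holomorphic for every family. The \emph{leaf} through $z\in\disk$ is the section $\mu\mapsto w^\mu(z)$.
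\end{definition}

For a section $s$ and $\mu\in\LL$, put $\dot s(\mu)=\frac{d}{dt}|_{t=0}\,s(t\mu)$. The families $t_1\mu_1+t_2\mu_2$ show that $\dot s$ is complex linear. If $\mu(t)$ is a one-parameter family with $\mu(0)=0$, then
\begin{equation}\label{eq:chain}
\frac{d}{dt}\Big|_{t=0}s(\mu(t))=\dot s(\mu'(0)).
\end{equation}
To see this, differentiate the holomorphic function $(a,t)\mapsto s(a\mu(t)/t)$ along the diagonal, noting that it is constant on $a=0$.

The next lemma allows sections to be moved from one family of domains to another.

\begin{lemma}\label{le:transfer}
Let $a_t:\disk\to\C$ and $b_t:\disk\to\Chat$ be continuous in $(t,z)$ and holomorphic in $t$. Suppose that each $a_t$ is injective and each $\pi_t=b_t\circ a_t^{-1}$ is holomorphic. Then $\pi_t(\zeta)$ is holomorphic in $(t,\zeta)$.
\end{lemma}

\begin{proof}
By invariance of domain, $(t,z)\mapsto(t,a_t(z))$ is a homeomorphism onto an open set, so $\pi_t(\zeta)$ is continuous there. We work near a point $(t_0,a_{t_0}(z_0))$, and may assume that the values of $\pi_t$ are finite.

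Take distinct points $z_0,\dots,z_k$ near $z_0$. The divided difference of $\pi_t$ at the nodes $a_t(z_j)$ is
\[ \sum_j\frac{b_t(z_j)}{\prod_{i\ne j}(a_t(z_j)-a_t(z_i))}=\frac1{2\pi i}\oint\frac{\pi_t(\zeta)\,d\zeta}{\prod_j(\zeta-a_t(z_j))}, \]
where the integral is over a fixed small circle about $a_{t_0}(z_0)$. The left side is holomorphic in $t$. As all $z_j$ tend to $z_0$, the right side tends, uniformly for $t$ near $t_0$, to the $k$th Taylor coefficient $c_k(t)$ of $\pi_t$ at $a_t(z_0)$. So each $c_k$ is holomorphic. By Cauchy's estimates, the series $\sum c_k(t)(\zeta-a_t(z_0))^k$ converges uniformly near the chosen point.
\end{proof}

\begin{remark}[Change of base point]\label{re:base}
Given $\mu_0\in\MM$, let $f$ be a quasiconformal self-map of $\disk$ with dilatation $\mu_0$. Put $\Gamma_1=f\Gamma f^{-1}$, and let $\MM_1$ be the corresponding ball. For $\nu\in\MM_1$, the dilatation of $w^\nu\circ f$ is
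\[ R(\nu)=\frac{\mu_0+(\nu\circ f)\theta}{1+\bar\mu_0(\nu\circ f)\theta},\qquad \theta=\overline{f_z}/f_z . \]
In either setting $R:\MM_1\to\MM$ is a bijection with $R(0)=\mu_0$, and both $R$ and $R^{-1}$ carry families to families. The maps
\[ g_\nu=w^{R(\nu)}\circ f^{-1}\circ(w^\nu)^{-1}:w^\nu(\disk)\longrightarrow w^{R(\nu)}(\disk) \]
are conformal. By Lemma \ref{le:transfer}, they and their inverses are jointly holomorphic along every family. Hence $s_1(\nu)=g_\nu^{-1}(s(R(\nu)))$ defines a bijection between sections over $\MM$ and sections over $\MM_1$. It takes leaves to leaves.
\end{remark}

\section{Integrable quadratic differentials}\label{se:quad}

\subsection{Separation of points}

It is known that quadratic differentials separate the points of a non-exceptional surface; see \cite{EG} and \cite{Markovic}. We include a proof which covers finite and infinite type together.

\begin{lemma}\label{le:separate}
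Let $G$ be a torsion-free Fuchsian group, and let $p,q\in\disk$ lie in different orbits. Suppose that for some $(a,b)\ne(0,0)$,
\begin{equation}\label{eq:relation}
a\varphi(p)+b\varphi(q)=0\qquad\text{for all }\varphi\in Q(G).
\end{equation}
Then $Y=\disk/G$ is exceptional.
\end{lemma}

\begin{proof}
Since $\sum_\gamma|\gamma'(z)|^2<\infty$ for every $z\in\disk$, the series
\[ v(z)=\sum_{\gamma\in G}\left(\frac{a\gamma'(p)^2}{\gamma p-z}+\frac{b\gamma'(q)^2}{\gamma q-z}\right) \]
defines a meromorphic function on $\disk$. Its poles are simple and lie in $Gp\cup Gq$, and there is at least one. Consider the kernel
\[ k(z,w)=\frac{1}{w-z}\left(\frac{1-|z|^2}{1-\bar zw}\right)^{3}. \]
For fixed $z$, the difference $k(z,w)-1/(w-z)$ is a bounded holomorphic function of $w\in\disk$. Applying \eqref{eq:relation} to its Poincar\'e series gives
\begin{equation}\label{eq:v}
v(z)=\sum_{\gamma\in G}\big(a\,k(z,\gamma p)\gamma'(p)^2+b\,k(z,\gamma q)\gamma'(q)^2\big).
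\end{equation}
Every automorphism $g$ of $\disk$ satisfies $k(gz,gw)g'(w)^2=k(z,w)g'(z)$. Thus $v\circ g=g'v$ for $g\in G$, and $u(z)=|v(z)|/(1-|z|^2)$ is a function on $Y$.

With $\delta=\tanh(d(z,w)/2)$ one has
\[ |k(z,w)|\,\frac{(1-|w|^2)^2}{1-|z|^2}=\frac{(1-\delta^2)^2}{\delta}. \]
Also $|\gamma'(p)|=(1-|\gamma p|^2)/(1-|p|^2)$, and likewise for $q$. So in \eqref{eq:v}, an orbit point at distance $\rho\ge1$ from $z$ contributes $O(e^{-2\rho})$ to $u(z)$. The two orbits are uniformly discrete, so any ball of radius $\rho$ contains $O(e^\rho)$ of their points. It follows that $u(z)=O(e^{-d(z,\,Gp\cup Gq)})$ away from the orbits. Hence $u$ tends to zero at infinity in $Y$.

Away from the zeros and poles of $v$, the hyperbolic Laplacian of $\log u$ equals $1$. Let $\varepsilon>0$ be a regular value of $u$. The set $Y_\varepsilon=\{u\ge\varepsilon\}$ is compact. It contains no zero of $v$ and at most two poles. The outward normal derivative of $\log u$ on its boundary is negative, so Green's formula gives
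\[ \operatorname{area}(Y_\varepsilon)-2\pi\,\#\{\text{poles}\}=\int_{\partial Y_\varepsilon}\frac{\partial\log u}{\partial n}\le0 . \]
Letting $\varepsilon\to0$ yields $\operatorname{area}(Y)\le4\pi$.
\end{proof}

\subsection{The span of the Teichm\"uller differentials}

\begin{lemma}\label{le:total}
Let $Y$ be a non-exceptional hyperbolic surface, and let $\chi$ be a measurable integrable quadratic differential on $Y$. If
\[ \int_Y\chi\,\frac{\bar\varphi}{|\varphi|}=0\qquad\text{for all nonzero }\varphi\in Q(Y), \]
then $\chi=0$ almost everywhere.
\end{lemma}

\begin{proof}
The space $Q(Y)$ is separable, and it is nonzero by Lemma \ref{le:separate}. Choose $\varphi_0\ne0$ and a dense sequence $\varphi_1,\varphi_2,\dots$ in it. Let $Y'$ be the complement of the zeros of $\varphi_0$, and put $f_j=\varphi_j/\varphi_0$. Point evaluations are continuous on $Q(Y)$, so Lemma \ref{le:separate} shows that the map $(f_1,f_2,\dots):Y'\to\C^{\mathbb N}$ is injective. Every compact subset of $Y'$ is therefore the preimage of a compact set. Thus the $f_j$ generate the Borel $\sigma$-algebra of $Y'$.

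Consider the finite complex measure $m=\chi\bar\varphi_0/|\varphi_0|$ on $Y'$, and let $K(z)=\bar z/|z|$. Let $f$ be a finite linear combination of the $f_j$. The hypothesis, applied to $(f-c)\varphi_0$, says that
\begin{equation}\label{eq:conv}
\int_\C K(z-c)\,d(f_*m)(z)=0
\end{equation}
for all $c\in\C$ with at most one exception.

As distributions, $\partial K/\partial\bar z=1/(2|z|)$. The Fourier transform of $1/|z|$ is a nonzero multiple of $1/|\xi|$. So away from the origin, $\hat K$ is a smooth function without zeros. If $g$ is a Schwartz function and $\hat g$ has compact support not containing the origin, then $g=K*h$ for a Schwartz function $h$. By \eqref{eq:conv} and Fubini's theorem, $\int g\,d(f_*m)=0$. Hence the Fourier transform of $f_*m$ vanishes away from the origin. Being continuous, it vanishes everywhere.

In particular $\int e^{i\re f}\,dm=0$ for every such $f$. This means that for each $n$ the image of $m$ under $(f_1,\dots,f_n)$ has zero Fourier transform, and so is zero. Thus $m$ vanishes on an algebra of sets which generates the Borel $\sigma$-algebra, and $m=0$.
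\end{proof}

\section{Rigidity of sections}\label{se:rigidity}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{th:main}
Let $\Gamma$ be a non-exceptional Fuchsian group. Every section over $M(\Gamma)$ is a leaf. If $\Gamma$ is torsion free, then every section over $M_c(\Gamma)$ is a leaf.
\end{theorem}

Until Section \ref{ss:torsion} we assume that $\Gamma$ is non-exceptional and has a torsion-free subgroup $\Gamma_0$ of finite index $N$. For the results on Riemann surfaces, the case $\Gamma_0=\Gamma$ is enough.

\subsection{The derivative of a section}

Let $s$ be a section over $\MM$. Put $p=s(0)\in\disk$, and with $r_p$ as in \eqref{eq:variation} let
\[ \psi_0=\Theta_{\Gamma_0}r_p\in L^1(\Gamma_0),\qquad \psi=\Theta_\Gamma r_p\in L^1(\Gamma). \]

\begin{lemma}\label{le:schwarz}
For all $\varphi\in Q(\Gamma)$ and all $\mu\in\LL$ with $\|\mu\|_\infty\le1$,
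\[ |N\langle\mu,\varphi\rangle_\Gamma+\dot s(\mu)|\le\|\varphi+\psi_0\|_{\Gamma_0}. \]
\end{lemma}

\begin{proof}
The set $A=(\Chat\setminus\disk)\cup\Gamma_0p$ is closed and $\Gamma_0$-invariant. For $t\in\disk$ define
\[ h_t=w^{t\mu}\ \text{ on }\Chat\setminus\disk,\qquad h_t(\gamma p)=\gamma^{t\mu}(s(t\mu))\ \text{ for }\gamma\in\Gamma_0 . \]
The point $s(t\mu)$ lies in $w^{t\mu}(\disk)$, on which the group of the $\gamma^{t\mu}$, $\gamma\in\Gamma_0$, acts freely. So $h_t$ is injective, and it is an equivariant holomorphic motion of $A$. Extend it by Theorem \ref{th:lambda}, and let $\nu(t)$ be the dilatation of the extension $H_t$. Since $H_t=w^{t\mu}$ outside $\disk$, we have $\nu(t)\in M(\Gamma_0)$ and $H_t=w^{\nu(t)}$. Also $\nu(0)=0$, so the Schwarz lemma shows that $\dot\nu=\nu'(0)$ satisfies $\|\dot\nu\|_\infty\le1$.

We now differentiate, using \eqref{eq:variation}. The identity $w^{\nu(t)}(z)=w^{t\mu}(z)$ for $|z|>1$ gives $\int_\disk(\dot\nu-\mu)r_z=0$ for these $z$. Expanding in powers of $1/z$, we find that $\dot\nu-\mu$ annihilates the polynomials. By \eqref{eq:theta} it annihilates $Q(\Gamma_0)$, and so
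\[ \langle\dot\nu,\varphi\rangle_{\Gamma_0}=\langle\mu,\varphi\rangle_{\Gamma_0}=N\langle\mu,\varphi\rangle_\Gamma . \]
The identity $w^{\nu(t)}(p)=s(t\mu)$ gives $\langle\dot\nu,\psi_0\rangle_{\Gamma_0}=\dot s(\mu)$. The quantity to be estimated is therefore $|\langle\dot\nu,\varphi+\psi_0\rangle_{\Gamma_0}|$, and the lemma follows.
\end{proof}

\begin{proposition}\label{pr:derivative}
For all $\mu\in\LL$ we have $\dot s(\mu)=\int_\disk\mu r_p$.
\end{proposition}

\begin{proof}
Lemma \ref{le:schwarz} with $\varphi=0$ shows that $\dot s$ is a bounded functional on $\LL$. We can therefore write $\dot s=\ell+\ell_s$, where $\ell\in L^1(\Gamma)$ and
\[ \|\chi+\ell_s\|_{\LL^*}=\|\chi\|_\Gamma+\|\ell_s\|_{\LL^*}\qquad\text{for all }\chi\in L^1(\Gamma). \]
In the smooth setting this is the Lebesgue decomposition of a finite measure. In the measurable setting it is the Yosida--Hewitt decomposition \cite{YH} into a countably additive and a purely finitely additive part.

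Fix a nonzero $\varphi\in Q(\Gamma)$, and put $\kappa=\bar\varphi/|\varphi|\in L^\infty(\Gamma)$. Apply Lemma \ref{le:schwarz} to $x\varphi$, where $x>0$, and take the supremum over $\mu$. This gives
\[ \|Nx\varphi+\ell\|_\Gamma+\|\ell_s\|\le\|x\varphi+\psi_0\|_{\Gamma_0}. \]
Subtract $Nx\|\varphi\|_\Gamma=x\|\varphi\|_{\Gamma_0}$ from both sides and let $x\to\infty$. For complex numbers $a\ne0$ and $b$, the difference $|xa+b|-|xa|$ is at most $|b|$ in modulus and tends to $\re(b\bar a/|a|)$. By dominated convergence and \eqref{eq:theta},
\[ \re\langle\kappa,\ell\rangle_\Gamma+\|\ell_s\|\le\re\langle\kappa,\psi_0\rangle_{\Gamma_0}=\re\langle\kappa,\psi\rangle_\Gamma . \]
We may multiply $\varphi$ by any constant of modulus one. Hence
\[ |\langle\kappa,\ell-\psi\rangle_\Gamma|+\|\ell_s\|\le0 . \]
So $\ell_s=0$, and Lemma \ref{le:total}, applied on $Y_\Gamma^*$, gives $\ell=\psi$. By \eqref{eq:theta} this is the assertion.
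\end{proof}

\subsection{Integration along segments}

\begin{proposition}\label{pr:leaf}
The section $s$ is the leaf through $p=s(0)$.
\end{proposition}

\begin{proof}
By Proposition \ref{pr:derivative}, \eqref{eq:variation} and \eqref{eq:chain}, a section and the leaf that meets it at the origin have the same derivative there along every family. Our assumptions on $\Gamma$ are preserved by quasiconformal conjugation. So by Remark \ref{re:base}, at every point of $\MM$ the section $s$ is tangent to the leaf that it meets at that point.

Fix $\mu\in\MM$, and choose $\rho>1$ with $\rho\|\mu\|_\infty<1$. Put
\[ e(t)=s(t\mu)-w^{t\mu}(p),\qquad |t|<\rho . \]
Suppose that $t_0\in[0,1]$ and $e(t_0)\ne0$. Then $s(t_0\mu)=w^{t_0\mu}(z)$ for some $z\ne p$ in $\disk$. The function $D(t)=w^{t\mu}(z)-w^{t\mu}(p)$ is holomorphic for $|t|<\rho$, and $0<|D|<4$. By tangency, $D(t_0)=e(t_0)$ and $D'(t_0)=e'(t_0)$. Harnack's gradient estimate for the positive harmonic function $\log(4/|D|)$ now gives
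\[ |e'(t_0)|\le\frac{2}{\rho-1}\,|e(t_0)|\log\frac4{|e(t_0)|}. \]
Thus $\log\log(4/|e|)$ is Lipschitz on each subinterval of $[0,1]$ on which $e\ne0$, and $e$ cannot tend to zero at an endpoint of such an interval. Since $e(0)=0$, the function $e$ vanishes on $[0,1]$. In particular $s(\mu)=w^\mu(p)$.
\end{proof}

\subsection{Arbitrary torsion}\label{ss:torsion}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose first that $Y=\disk/\Gamma$ has finitely many branch points. Then $\Gamma$ has a torsion-free subgroup of finite index. If $Y$ is compact, this is Selberg's lemma. Otherwise $\Gamma$ is a free product of cyclic groups, finitely many of them finite, and one takes the kernel of the map onto the direct product of the finite factors. So Proposition \ref{pr:leaf} applies. This case includes the smooth setting.

Now suppose that there are infinitely many branch points. Retain five of them, with their orders, and uniformize the resulting orbifold by a Fuchsian group $\Gamma'$. This group is non-exceptional. Let $q,q':\disk\to Y$ be the quotient maps of $\Gamma$ and $\Gamma'$. They have the same local degrees over the five points, so $q=q'\circ\pi$ for a nonconstant holomorphic map $\pi:\disk\to\disk$. Pullback by $\pi$ is a linear isometry $\mu'\mapsto\mu$ of $L^\infty(\Gamma')$ onto $L^\infty(\Gamma)$, and the maps $w^{\mu'}\circ\pi\circ(w^\mu)^{-1}$ are holomorphic.

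Write a section over $M(\Gamma)$ as $s(\mu)=w^\mu(\sigma(\mu))$. By Lemma \ref{le:transfer}, $\mu'\mapsto w^{\mu'}(\pi(\sigma(\mu)))$ is a section over $M(\Gamma')$. By the first case $\pi\circ\sigma$ is constant. Since $\sigma$ is continuous along segments and $\pi$ has discrete fibers, $\sigma$ is constant.
\end{proof}

\begin{corollary}\label{co:constant}
Let $Y$ be a non-exceptional hyperbolic surface, and let $\MM$ be $M(Y)$ or $M_c(Y)$. Let $\sigma:\MM\to Y$ define a section of the tautological family which is holomorphic along every family in $\MM$. Then $\sigma$ is constant.
\end{corollary}

\begin{proof}
Choose a lift of $\sigma(0)$ to $\disk$, and define $\tilde\sigma:\MM\to\disk$ by lifting along the segments from $0$. Let $\mu(t)$ be a family over a small polydisk. Then $a\mu(t)$ is a family for $a$ in a disk of radius slightly larger than one, and its parameter space is simply connected. Hence $\tilde\sigma(\mu(t))$ is continuous in $t$. So $w^\mu(\tilde\sigma(\mu))$ is a section over $\MM$, and Theorem \ref{th:main} applies.
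\end{proof}

\section{Sections over Teichm\"uller spaces}\label{se:applications}

To pass from Beltrami differentials to Teichm\"uller space, it remains to decide which leaves descend. The following observation does this.

\begin{lemma}\label{le:move}
Suppose that $z\in\disk$ has trivial stabilizer in $\Gamma$. There is a smooth $\mu\in M(\Gamma)$, supported over an arbitrarily small disk about the image of $z$, such that $\mu\sim0$ and $w^\mu(z)\notin\Gamma z$.
\end{lemma}

\begin{proof}
Take a diffeomorphism of $\disk/\Gamma$ which is supported in the small disk and moves the image of $z$. Lift it so as to be the identity outside the preimage of that disk. The lift commutes with $\Gamma$ and moves points a bounded hyperbolic distance. It therefore extends by the identity to a quasiconformal map of $\Chat$, which is the required $w^\mu$.
\end{proof}

\subsection{The Teichm\"uller curve and the Bers fiber space}

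\begin{theorem}\label{th:curve}
Let $Y$ be a hyperbolic Riemann surface. The projection $V(Y)\to T(Y)$ has a holomorphic section if and only if $Y$ is exceptional. If $Y$ is not exceptional, there is not even a section over $\Phi(M_c(Y))$ which is holomorphic along smooth families.
\end{theorem}

\begin{proof}
Let $Y=\disk/\Gamma$ be non-exceptional. A section over $\Phi(M_c(Y))$ pulls back to a section of the tautological family over $M_c(Y)$. By Corollary \ref{co:constant} it is given by a leaf $w^\mu(z)$. Its value in $V(Y)$ depends only on $\Phi(\mu)$, so $w^\mu(z)\in\Gamma z$ whenever $\mu\in M_c(Y)$ and $\mu\sim0$. This contradicts Lemma \ref{le:move}.

The sections in the exceptional cases are well known. For type $(0,3)$, the space $T(Y)$ is a point. For types $(0,4)$ and $(1,1)$ it is a disk, and sections are obtained by applying Theorem \ref{th:lambda} to the motion of $\Chat\setminus\disk$ over $T(Y)$. For types $(1,2)$ and $(2,0)$ they are given by the fixed points of the hyperelliptic involution, which in the first case exchanges the punctures.
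\end{proof}

\begin{remark}
The second assertion also rules out sections over the smaller Teichm\"uller spaces defined by asymptotically conformal or by square-integrable Beltrami differentials. For $Y=\disk$ it says that an interior point of an analytic Jordan curve cannot be chosen as a holomorphic function of the exterior Riemann map.
\end{remark}

\begin{theorem}\label{th:bers}
Let $\Gamma$ be a non-exceptional Fuchsian group, for instance one with $\dim T(\Gamma)=\infty$. The holomorphic sections of $F(\Gamma)\to T(\Gamma)$ are exactly the maps $\Phi(\mu)\mapsto w^\mu(z)$, where $z\in\disk$ is fixed by an elliptic element of $\Gamma$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:main} a section has this form for some $z\in\disk$. By Lemma \ref{le:move} the stabilizer of $z$ is nontrivial. Conversely, if an elliptic element $\gamma$ fixes $z$, then $w^\mu(z)$ is the unique fixed point of $\gamma^\mu$ in $w^\mu(\disk)$. It depends only on $\Phi(\mu)$, and the dependence is holomorphic because $\Phi$ has local sections.
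\end{proof}

Earle and Kra also allowed a section to collide with the marked points of a closed surface. The corresponding result holds for any discrete set of marked points.

\begin{theorem}
Let $Y$ be a non-exceptional hyperbolic surface, and let $E\subset Y$ be closed and discrete. The holomorphic maps $T(Y\setminus E)\to V(Y)$ covering the forgetful map $T(Y\setminus E)\to T(Y)$ are exactly those which mark a point of $E$.
\end{theorem}

\begin{proof}
Each point of $E$ gives such a map. Conversely, since $M(Y\setminus E)=M(Y)$, Corollary \ref{co:constant} shows that any such map marks a fixed point of $Y$. If that point were not in $E$, Lemma \ref{le:move}, applied in a disk disjoint from $E$, would give a contradiction.
\end{proof}

We can also determine the holomorphic ways of modifying a quasiconformal map without changing its boundary values.

\begin{corollary}
Let $\Gamma$ be non-exceptional, and let $h:M(\Gamma)\to M(\Gamma)$ be holomorphic with $\Phi\circ h=\Phi$. Then $w^{h(\mu)}=w^\mu\circ w^{h(0)}$ for all $\mu$.
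\end{corollary}

\begin{proof}
Outside $\disk$ the identity is the hypothesis. For $z\in\disk$, the function $\mu\mapsto w^{h(\mu)}(z)$ is a section, so it is the leaf through $w^{h(0)}(z)$.
\end{proof}

In particular $h$ is injective. For these groups this sharpens Earle's theorem \cite{Earle69} that $\Phi$ has no global holomorphic section.

\subsection{Maximal holomorphic motions}

Let $M(\C)$ be the open unit ball of $L^\infty(\C)$. For $\mu\in M(\C)$, let $W^\mu$ be the quasiconformal map of $\Chat$ with dilatation $\mu$ which fixes $0$, $1$ and $\infty$.

\begin{theorem}\label{th:five}
Let $A\subset\Chat$ consist of five points. Let $s:M(\C)\to\Chat$ be holomorphic, with $s(\mu)\notin W^\mu(A)$ for all $\mu$. Then $s(\mu)=W^\mu(s(0))$ for all $\mu$.
\end{theorem}

\begin{proof}
The surface $Y=\Chat\setminus A$ is non-exceptional, and $M(Y)=M(\C)$. Let $\pi:\disk\to Y$ be the universal covering. By Lemma \ref{le:transfer}, the covering maps $W^\mu\circ\pi\circ(w^{\pi^*\mu})^{-1}$ are jointly holomorphic along families, and so are their local inverses. Hence $\sigma(\mu)=(W^\mu)^{-1}(s(\mu))$ satisfies the hypothesis of Corollary \ref{co:constant}.
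\end{proof}

Let $E\subset\Chat$ be a closed set containing $0$, $1$ and $\infty$. Its Teichm\"uller space $T(E)$ is the quotient of $M(\C)$ which identifies $\mu$ and $\nu$ when $(W^\nu)^{-1}\circ W^\mu$ is isotopic to the identity rel $E$. It is a complex Banach manifold, and the projection $P_E:M(\C)\to T(E)$ is holomorphic. The \emph{universal holomorphic motion} of $E$ is
\[ \Psi_E(P_E(\mu),z)=W^\mu(z),\qquad z\in E . \]
See \cite[Sections 3 and 4]{DFM} for these facts.

\begin{theorem}\label{th:maximal}
The motion $\Psi_E$ is maximal if and only if $E$ has at least five points.
\end{theorem}

\begin{proof}
If $E$ has three points then $T(E)$ is a point. If it has four then $T(E)$ is a disk, and $\Psi_E$ extends to $\Chat$ by S{\l}odkowski's theorem.

Suppose that $E$ has at least five points and that $\Psi_E$ extends to some $p\notin E$. Let $s(\mu)$ be the position of $p$ at the parameter $P_E(\mu)$. Theorem \ref{th:five} gives $s(\mu)=W^\mu(p)$. Now take for $W^\mu$ a diffeomorphism which is supported in a closed disk disjoint from $E$ and moves $p$. Then $P_E(\mu)=P_E(0)$, whereas $s(\mu)\ne s(0)$. This is a contradiction.
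\end{proof}

The same diffeomorphism shows that the extensions which exist for a four-point set are not of the form $W^\mu(p)$. So the number five in Theorem \ref{th:five} is best possible.

\subsection{Sewing}

Let $\Sigma_1$ and $\Sigma_2$ be compact bordered surfaces. Sew a boundary curve of one to a boundary curve of the other by means of quasisymmetric parametrizations, and let $Y$ be the interior of the result. Radnell and Schippers \cite[Section 6]{RS} showed that the union of Beltrami differentials $(\mu_1,\mu_2)\mapsto\mu_1\cup\mu_2$ induces a holomorphic map
\[ \mathcal S:T(\Sigma_1)\times T(\Sigma_2)\longrightarrow T(Y). \]
The map $\mathcal S$ is onto, since the seam has measure zero. However, the surfaces cannot be cut apart again holomorphically.

\begin{corollary}
If $Y$ is hyperbolic and non-exceptional, in particular if some boundary curve is left unsewn, then $\mathcal S$ has no holomorphic right inverse.
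\end{corollary}

\begin{proof}
Teichm\"uller equivalences of $\Sigma_1$ and $\Sigma_2$ sew to an equivalence of $Y$ whose isotopy fixes the seam pointwise. So the leaf through a point of the seam descends to a holomorphic map $T(\Sigma_1)\times T(\Sigma_2)\to V(Y)$ covering $\mathcal S$. Its composition with a right inverse would contradict Theorem \ref{th:curve}.
\end{proof}

\section{Concluding remarks}

The rigidity proved here is global. Since $\Phi$ has local holomorphic sections, so does the Teichm\"uller curve, and their pullbacks to $M(Y)$ are not leaves. The full radius of the ball enters in Lemma \ref{le:schwarz}, whose constant must be exactly one for the limit in Proposition \ref{pr:derivative} to give information.

The tautological family of each exceptional surface has nonconstant sections, by Theorem \ref{th:curve} and Lemma \ref{le:move}. We have not classified them. For types $(1,2)$ and $(2,0)$, the results of Earle and Kra make it natural to ask whether the leaves, their images under the hyperelliptic involution, and the fixed points of that involution exhaust the list.

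\section{Notation}

\begin{itemize}
\item $\disk$, $\Chat$ -- unit disk, Riemann sphere.
\item $Y_\Gamma^*$ -- the surface $\disk/\Gamma$ without its branch points.
\item $M(\Gamma)$, $M_c(\Gamma)$ -- unit balls of bounded, and of smooth compactly supported, Beltrami differentials. The symbol $\MM$ denotes either one.
\item $L^1(\Gamma)$, $Q(\Gamma)$ -- integrable measurable, and integrable holomorphic, quadratic differentials.
\item $\Theta_\Gamma$ -- Poincar\'e series.
\item $w^\mu$, $W^\mu$ -- solutions of the Beltrami equation, normalized at infinity and at $0,1,\infty$ respectively.
\item $T(\Gamma)$, $F(\Gamma)$, $V(Y)$ -- Teichm\"uller space, Bers fiber space, Teichm\"uller curve.
\item $T(E)$, $\Psi_E$ -- Teichm\"uller space and universal motion of a closed set.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. \textbf{72} (1960).

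\bibitem{Bers} L. Bers, \emph{Fiber spaces over Teichm\"uller spaces}, Acta Math. \textbf{130} (1973).

\bibitem{BR} L. Bers and H. L. Royden, \emph{Holomorphic families of injections}, Acta Math. \textbf{157} (1986).

\bibitem{DFM} X. Dong, A. Farhath G. and S. Mitra, \emph{Teichm\"uller space of a closed set in the Riemann sphere}, arXiv:2603.05328.

\bibitem{Earle69} C. J. Earle, \emph{On holomorphic cross-sections in Teichm\"uller spaces}, Duke Math. J. \textbf{36} (1969).

\bibitem{Earle97} C. J. Earle, \emph{Some maximal holomorphic motions}, Contemp. Math. \textbf{211} (1997).

\bibitem{EG} C. J. Earle and F. P. Gardiner, \emph{Geometric isomorphisms between infinite dimensional Teichm\"uller spaces}, Trans. Amer. Math. Soc. \textbf{348} (1996).

\bibitem{EK74} C. J. Earle and I. Kra, \emph{On holomorphic mappings between Teichm\"uller spaces}, Contributions to Analysis, Academic Press, 1974.

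\bibitem{EK76} C. J. Earle and I. Kra, \emph{On sections of some holomorphic families of closed Riemann surfaces}, Acta Math. \textbf{137} (1976).

\bibitem{EKK} C. J. Earle, I. Kra and S. L. Krushkal, \emph{Holomorphic motions and Teichm\"uller spaces}, Trans. Amer. Math. Soc. \textbf{343} (1994).

\bibitem{EMarkovic} C. J. Earle and V. Markovic, \emph{Isometries between the spaces of $L^1$ holomorphic quadratic differentials on Riemann surfaces of finite type}, Duke Math. J. \textbf{120} (2003).

\bibitem{EMitra} C. J. Earle and S. Mitra, \emph{Variation of moduli under holomorphic motions}, Contemp. Math. \textbf{256} (2000).

\bibitem{GG} D. Gekhtman and M. Greenfield, \emph{Isometric submersions of Teichm\"uller spaces are forgetful}, arXiv:1901.02586.

\bibitem{HS} Y. Hu and Y. Shen, \emph{On holomorphic sections in Teichm\"uller spaces} (cited from memory).

\bibitem{Hubbard} J. H. Hubbard, \emph{Sur les sections analytiques de la courbe universelle de Teichm\"uller}, Mem. Amer. Math. Soc., no.~166 (1976).

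\bibitem{Kra} I. Kra, \emph{Automorphic Forms and Kleinian Groups}, Benjamin, 1972.

\bibitem{Markovic} V. Markovic, \emph{Biholomorphic maps between Teichm\"uller spaces}, Duke Math. J. \textbf{120} (2003).

\bibitem{RS} D. Radnell and E. Schippers, \emph{Quasisymmetric sewing in rigged Teichm\"uller space}, Commun. Contemp. Math. \textbf{8} (2006).

\bibitem{Rudin} W. Rudin, \emph{$L^p$-isometries and equimeasurability}, Indiana Univ. Math. J. \textbf{25} (1976).

\bibitem{Slodkowski} Z. S{\l}odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. \textbf{111} (1991).

\bibitem{YH} K. Yosida and E. Hewitt, \emph{Finitely additive measures}, Trans. Amer. Math. Soc. \textbf{72} (1952).

\end{thebibliography}

\end{document}
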